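\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Kos}{\mathcal K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Differential resultant, B\'ezout bound and Nullstellensatz\\
for commuting matrix partial differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The differential resultant of two ordinary differential operators tests consistency and, for commuting operators, gives the spectral curve and first integrals. Both properties are extended to commuting $s\times s$ operators in $n$ variables, with no condition on the symbols. For $k\le n$ operators of orders $l_1,\dots,l_k$, consistency is decided by prolongation to order $s\,l_1\cdots l_k$, and this bound is sharp. A sharp B\'ezout inequality is proved. For $n+1$ operators the spectral polynomial is expressed through minors of one explicit matrix, and its coefficients are first integrals of every Lax flow. A question of Kasman and Previato is answered.
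\end{abstract}

\section{Introduction}

Section 2 fixes the notation. Section 3 contains the B\'ezout inequality and the consistency criterion. Section 4 constructs the spectral polynomial, and Section 5 compares it with the known resultants. Section 6 gives two examples in which the usual resultant vanishes identically.

Kostov and Kostova \cite{KK} use the differential resultant \cite{BT} of two scalar ordinary operators for two purposes. They decide whether two equations have a common solution, and they obtain spectral curves and first integrals of H\'enon--Heiles systems from commuting pairs. The second use rests on the theory of Burchnall and Chaundy \cite{BC}. For a commuting pair, $\mathrm{Res}(L-\lambda,M-\mu)$ has constant coefficients and equals the equation of the spectral curve raised to the rank; see \cite{Pr,PRZ1}.

Much less is known for several variables or several unknowns.

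\begin{itemize}
\item Carr\`a Ferro \cite{CF} defined a resultant of partial differential operators, which gives a necessary condition for consistency. For general systems with $s$ unknowns and order $l$, the degree bound for Janet bases is $(ls)^{2^{O(n)}}$ \cite{CG}. Grigoriev's weak B\'ezout inequality \cite{Gr} is also doubly exponential.
\item Kasman and Previato \cite{KP} defined a $\mu$-shifted resultant of $n+1$ commuting scalar operators and proved that the operators satisfy it. It can vanish identically. They left open whether it can depend on the independent variables.
\item Previato, Rueda and Zurro \cite{PRZ2} defined a resultant of two matrix ordinary operators, one of which has order one and an invertible leading coefficient. They conjectured that a commuting pair satisfies it, and they raised the problem of arbitrary order.
\end{itemize}

We treat all commuting families. Theorems \ref{bez} and \ref{null} replace the doubly exponential bounds for dimension and consistency by the product of the orders. Theorem \ref{spec} gives a resultant that never vanishes identically and has no extraneous factors. Theorem \ref{ell} determines the resultant of \cite{KP} in all cases and contains the conjecture of \cite{PRZ2}.

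For constant coefficients, Section 3 is about the effective Nullstellensatz of Koll\'ar \cite{Ko} and Jelonek \cite{Je} (see also \cite{LMSZ}), and no novelty is claimed there. We follow Koll\'ar in adding one equation at a time and counting the multiplicity lost at infinity. His estimates of local cohomology are replaced by a factorization of the Koszul complex in the derived category. Vanishing of maps in the derived category is also used to prove ideal membership in \cite{MMRS}. The description of a resultant by lengths of modules is standard in the commutative case \cite[Appendix A]{GKZ}.

\section{Preliminaries}

Let $K$ be a field of characteristic zero with commuting derivations $\delta_1,\dots,\delta_n$, $n\ge1$, and field of constants $C$. Let $D=K[\partial_1,\dots,\partial_n]$, where $\partial_ja=a\partial_j+\delta_j(a)$. Write $D_d$ for the operators of order at most $d$, with $D_d=0$ for $d<0$. Elements of $D^s$ are rows. Modules are left modules.

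Let $L_1,\dots,L_k$ be $s\times s$ matrices over $D$, where $L_i$ has order at most $l_i\ge1$. With the system
\begin{equation}\label{sys}
L_1y=\dots=L_ky=0,\qquad y=(y_1,\dots,y_s)^T,
\end{equation}
we associate
\[
J=\sum_iD^sL_i,\qquad J_d=\sum_iD^s_{d-l_i}L_i,\qquad N=D^s/J .
\]
The system is \emph{consistent} if $N\ne0$, that is, if it has a nonzero solution in a differential extension of $K$. For meromorphic coefficients, a finite $\dim_KN$ is the number of independent holomorphic solutions near a generic point.

The \emph{resultant matrix} $M_d$ is the coefficient matrix of the equations $\partial^\alpha L_iy=0$, $|\alpha|\le d-l_i$, in the unknowns $\partial^\beta y_j$, $|\beta|\le d$. Its row space is $J_d$. Let $M_d^{>e}$ be the submatrix of columns with $|\beta|>e$. For $n=s=1$ and $k=2$, the determinant of $M_{l_1+l_2-1}$ is the resultant of \cite{KK}, up to sign.

For a finitely generated $D$-module $X$, let $\tau(X)$ be the degree of the Hilbert polynomial of a good filtration, with $\tau(0)=-1$. In a short exact sequence, $\tau$ of the middle term is the maximum of the other two values \cite{Bj}. For large $d$ the image of $D^s_d$ in $N\neq0$ has dimension $a\,d^\tau/\tau!+\cdots$, where $\tau=\tau(N)$. The integer $a$ is Kolchin's typical differential dimension. If $\tau=0$, then $a=\dim_KN$.

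We shall often use the following observation:
\begin{equation}\label{chain}
\begin{array}{l}
\text{if a finite set $Z$ generates $X$, then $D_0Z\subset D_1Z\subset\cdots$}\\
\text{increases strictly until it reaches $X$.}
\end{array}
\end{equation}
In particular $D_{\rho-1}Z=X$ when $\dim_KX\le\rho$.

Let $R=\bigoplus_dD_dt^d\subset D[t]$ be the Rees ring. It is graded and noetherian, $t$ is central, and $R/tR=K[\xi_1,\dots,\xi_n]$. A finitely generated graded $R$-module $X$ has a Hilbert polynomial, since the kernel and cokernel of $t$ on $X$ are finite over $K[\xi]$. We denote its degree by $\tau(X)$ as well, with $\tau=-1$ for the zero polynomial. The next fact is standard.

\begin{lemma}\label{ext}
For a finitely generated graded $R$-module $X$, we have $\Ext_R^j(X,R)=0$ for $j<n-\tau(X)$. For a finitely generated $D$-module $X$, we have $\Ext^j_D(X,D)=0$ for $j<n-\tau(X)$.
\end{lemma}

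\begin{proof}
If $tX=0$, Rees's change of rings theorem gives
$\Ext_R^j(X,R)\cong\Ext^{j-1}_{K[\xi]}(X,K[\xi])$. This vanishes when $j-1$ is less than the codimension $n-\tau(X)-1$ of $X$. The case of $t$-power torsion modules follows by filtering.

If $X\neq0$ has no $t$-torsion, then $\tau(X/tX)=\tau(X)-1$. So for $j<n-\tau(X)$, multiplication by $t$ is surjective on $\Ext^j_R(X,R)$. This graded module is bounded below, hence zero. A general $X$ is an extension of modules of these two kinds.

For a $D$-module, take a graded free resolution of its Rees module and set $t=1$. This operation is exact on graded modules, and the second statement follows from the first.
\end{proof}

\section{Resultant matrix of commuting operators}

In this section $L_1,\dots,L_k$ commute pairwise and $l_1\ge\dots\ge l_k$. Put
\[
m=\min(k,n),\qquad B=s\,l_1\cdots l_m .
\]

\begin{theorem}\label{bez}
If $N\ne0$ and $\tau(N)=n-c$, then $c\le k$, and the typical differential dimension is at most $s\,l_1\cdots l_c$. In particular, if $\dim_KN$ is finite, it is at most $B$.
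\end{theorem}

\begin{theorem}\label{null}
Suppose that $\dim_KN<\infty$. Enlarge the system by finitely many operators $L_{k+1},L_{k+2},\dots$ (possibly none), which need not commute with anything. Let $l$ be the largest $l_j$ with $j>m$, or $l=1$ if there is no such $j$. Then the enlarged system satisfies
\[
J\cap D_e^s\subset J_{B+\max(e,\,l-1)}\qquad\text{for all }e\ge0 .
\]
\end{theorem}

\medskip
{\bf 3.1. Regular sequences.}
For commuting matrices $G_1,\dots,G_r$ over $D$, put $N_i=D^s/(D^sG_1+\dots+D^sG_i)$. Right multiplication by each $G_j$ is a $D$-linear endomorphism of $N_i$. Call the sequence \emph{regular} if $G_i$ is injective on $N_{i-1}$ for every $i$. We allow $N_i=0$.

For a regular sequence, Lemma \ref{ext} and the exact sequences $0\to N_{i-1}\to N_{i-1}\to N_i\to0$ give $\Ext_D^j(Y,N_i)=0$ for $i+j<n-\tau(Y)$. Taking $j=0$, we obtain
\begin{equation}\label{pure}
\tau(Y)\ge n-i\qquad\text{for every nonzero submodule }Y\subset N_i .
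\end{equation}

\begin{lemma}\label{reg}
If $r\le m$ and $\tau(N)\le n-r$, there is a regular sequence
\[
G_i=L_i+\sum_{j>i}c_{ij}L_j,\qquad c_{ij}\in\QQ,\quad i=1,\dots,r .
\]
\end{lemma}

\begin{proof}
Suppose that $G_1,\dots,G_i$ are chosen, $i<r$, and put $X=N_i$. Let $z_j\in\QQ[z_1,\dots,z_k]$ act on $X$ by right multiplication by $L_j$. With $\mm=(z_1,\dots,z_k)$ we have $X/\mm X=N$.

We first show that $Z=\{v\in X:\mm v=0\}$ is zero, by the Artin--Rees argument. The module $\bigoplus_q\mm^qX$ is finitely generated over the noetherian ring $D[w_1,\dots,w_k]$, where $w_j$ acts as $z_j$ and raises $q$ by one. Its submodule $\bigoplus_q(Z\cap\mm^qX)$ is finitely generated and killed by all $w_j$. Hence $Z\cap\mm^qX=0$ for large $q$. So $Z$ embeds in $X/\mm^qX$, which has a finite filtration by quotients of finite sums of copies of $N$. Thus $\tau(Z)\le\tau(N)<n-i$, and $Z=0$ by (\ref{pure}).

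Next, $X$ has finitely many associated primes over $\QQ[z]$. Indeed, let $\mathfrak q$ be maximal among the annihilators of nonzero elements. The elements killed by $\mathfrak q$ form a nonzero $D[z]$-submodule whose only associated prime is $\mathfrak q$. Pass to the quotient and repeat. The process stops because $X$ is noetherian over $D$.

Each associated prime contains the linear forms that define $G_1,\dots,G_i$. Since $Z=0$, it does not contain $\mm$, so it does not contain all of $z_{i+1},\dots,z_k$. The tuples $(c_j)$ for which it contains $z_{i+1}+\sum_{j>i+1}c_jz_j$ therefore form a proper, possibly empty, affine subspace. A rational tuple outside these finitely many subspaces defines $G_{i+1}$.
\end{proof}

\medskip
{\bf 3.2. The main estimate.}

\begin{lemma}\label{key}
Let $G_1,\dots,G_r$, $r\le n$, be a regular sequence, with $G_i$ of order at most $l_i$. Then $\tau(N_r)\le n-r$. Let $a_r$ be the coefficient of $d^{n-r}/(n-r)!$ in the Hilbert polynomial of $N_r$, and put $b=s\,l_1\cdots l_r-a_r$. Then $b\ge0$ and
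\[
\Big(\sum_iD^sG_i\Big)\cap D^s_e\ \subset\ \sum_iD^s_{e+b-l_i}G_i .
\]
\end{lemma}

\begin{proof}
Put $F=R^s$ and $g_i=G_it^{l_i}$. Make $F$ a module over $S=R[z_1,\dots,z_r]$ by letting the central variable $z_i$ act as right multiplication by $g_i$. Define $S$-modules by $U_0=F$ and
\[
W_i=U_{i-1}/z_iU_{i-1},\qquad T_i=\text{the $t$-power torsion of }W_i,\qquad U_i=W_i/T_i .
\]
Then $U_i$ is $F/(Fg_1+\dots+Fg_i)$ modulo its $t$-power torsion. Its component of degree $d$ is the image of $D^s_d$ in $N_i$. In particular $z_i$ is injective on $U_{i-1}$.

\emph{Step 1: multiplicities.}
If $h$ is the Hilbert function of $U_{i-1}$, that of $W_i$ is $h(d)-h(d-l_i)$. By induction, $W_i$, $U_i$ and $T_i$ have $\tau\le n-i$. Let $a_i$ and $\varepsilon_i$ be the coefficients of $d^{n-i}/(n-i)!$ for $U_i$ and $T_i$. They are nonnegative integers, and
\[
a_0=s,\qquad a_i+\varepsilon_i=l_ia_{i-1}.
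\]
Put $b_i=\varepsilon_1+\dots+\varepsilon_i$. Then $a_i+b_i=l_ia_{i-1}+b_{i-1}\le l_i(a_{i-1}+b_{i-1})$. Hence $0\le b_r\le b$.

Multiplication by $t$ maps $t^jT_i/t^{j+1}T_i$ onto $t^{j+1}T_i/t^{j+2}T_i$. So the coefficients of $d^{n-i}/(n-i)!$ for these quotients form a nonincreasing sequence of nonnegative integers with sum $\varepsilon_i$. They vanish for $j\ge\varepsilon_i$. Therefore $Y_i=t^{\varepsilon_i}T_i$ has $\tau(Y_i)<n-i$.

\emph{Step 2: vanishing.}
By Lemma \ref{ext}, $\Ext_R^j(Y_i,F)=0$ for $j\le i$. The same holds over $S$. To see this, adjoin the variables one at a time. For modules $Y,F$ over a ring $S'[z]$, the standard resolution $0\to Y[z]\to Y[z]\to Y\to0$ gives an exact sequence
\[
\Ext^{j-1}_{S'}(Y,F)\to\Ext^j_{S'[z]}(Y,F)\to\Ext^j_{S'}(Y,F).
\]
Let $\Kos_i$ be the Koszul complex of $z_1,\dots,z_i$ on $F$. It lies in cohomological degrees $-i,\dots,0$, and its terms are finite sums of copies of $F$. So in the derived category of (ungraded) $S$-modules
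\begin{equation}\label{van}
\Hom(Y_i,\Kos_i)=0 .
\end{equation}

\emph{Step 3: factorization.}
We construct morphisms in this derived category,
\[
\Kos_i\xrightarrow{\ \alpha_i\ }U_i\xrightarrow{\ \beta_i\ }\Kos_i,\qquad \beta_i\alpha_i=t^{b_i}.
\]
For $i=0$ take the identities. The functor $X\mapsto\operatorname{cone}(z_i\colon X\to X)$ on complexes preserves quasi-isomorphisms and commutes with multiplication by $t$. It therefore acts on the derived category. It sends $\Kos_{i-1}$ to $\Kos_i$. It sends $U_{i-1}$ to a complex quasi-isomorphic to $W_i$, since $z_i$ is injective on $U_{i-1}$. Applying it to $\alpha_{i-1}$ and $\beta_{i-1}$ gives
\[
\Kos_i\xrightarrow{\ \alpha'\ }W_i\xrightarrow{\ \beta'\ }\Kos_i,\qquad\beta'\alpha'=t^{b_{i-1}}.
\]
The restriction of $t^{\varepsilon_i}\beta'$ to $T_i$ factors through $Y_i$, so it is zero by (\ref{van}). Let $\pi\colon W_i\to U_i$ be the projection. The triangle $T_i\to W_i\to U_i$ provides $\beta_i$ with $\beta_i\pi=t^{\varepsilon_i}\beta'$. Put $\alpha_i=\pi\alpha'$. Then $\beta_i\alpha_i=t^{\varepsilon_i}t^{b_{i-1}}=t^{b_i}$.

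\emph{Step 4: conclusion.}
Multiplication by $t^{b_r}$ on $H^0(\Kos_r)=F/\sum Fg_i$ factors through $U_r$, which has no $t$-torsion. So $t^{b}$ kills all the $t$-power torsion of $F/\sum Fg_i$. If $P\in(\sum D^sG_i)\cap D^s_e$, the class of $Pt^e$ is such a torsion element. Hence $Pt^{e+b}\in\sum Fg_i$. Take components of degree $e+b$ and set $t=1$.
\end{proof}

\medskip
{\bf 3.3. Proofs of the theorems.}

\begin{proof}[Proof of Theorem \ref{bez}]
Suppose that $c>k$. Lemma \ref{reg} with $r=k$ gives a regular sequence with $N_k=N$, and (\ref{pure}) gives $\tau(N)\ge n-k$, a contradiction. So $c\le k$, and Lemma \ref{reg} applies with $r=c$. Since $N$ is a quotient of $N_c$, its typical dimension is at most $a_c$. By Lemma \ref{key}, $a_c\le s\,l_1\cdots l_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Choose $G_1,\dots,G_m$ by Lemma \ref{reg}, and put $J'=\sum D^sG_i$. If $m=n$, then $\tau(N_m)\le0$. If $m<n$, then $N_m$ is the module of the original system, which is zero by Theorem \ref{bez}. In both cases $\rho=\dim_KN_m$ equals $a_m$. Since $G_i$ is a combination of operators $L_j$ with $l_j\le l_i$, Lemma \ref{key} gives
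\begin{equation}\label{fine}
\rho\le B,\qquad J'\cap D^s_e\subset J_{e+B-\rho}.
\end{equation}
The submodule $J/J'$ of $N_m$ is generated by the rows of the $L_j$ with $j>m$, and it has dimension at most $\rho$. By (\ref{chain}), each $P\in J\cap D_e^s$ can be written as
\[
P=P'+\sum_{j>m}A_jL_j,\qquad A_j\in D^s_{\rho-1},\quad P'\in J' .
\]
The order of $P'$ is at most $\max(e,\rho-1+l)$. Applying (\ref{fine}) to $P'$, we obtain
\begin{equation}\label{finer}
P\in J_d,\qquad d=\max(e+B-\rho,\ B+l-1).
\end{equation}
This implies the theorem.
\end{proof}

Take $n=s=k=1$, let $L_1$ have order exactly $l_1$, and add an arbitrary $L_2$. Then $\rho=B=l_1$, and (\ref{finer}) says that $J\cap D_d=J_d$ for $d=l_1+l_2-1$. So the system is inconsistent if and only if $\det M_d\ne0$. This is the criterion of \cite{KK}.

For $e\le d$ put
\[
\nu(e,d)=\dim_KD_e^s/(D_e^s\cap J_d)=s\binom{n+e}{n}-\rank M_d+\rank M_d^{>e}.
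\]

\begin{corollary}\label{test}
Let $L_1,\dots,L_k$ be any commuting operators. Put $l=l_{n+1}$ if $k>n$, and $l=1$ otherwise.
\begin{itemize}
\item[(a)] The system (\ref{sys}) is inconsistent if and only if $\nu(0,B+l-1)=0$.
\item[(b)] $\dim_KN$ is finite if and only if $\nu(B,2B)\le B$, and then it equals $\nu(B,2B)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\nu(0,d)=0$ for some $d$, then $N=0$. The converse in (a) is Theorem \ref{null} with $e=0$.

If $\dim_KN$ is finite, it is at most $B$, so $D^s_B$ spans $N$. Since $l\le B$, Theorem \ref{null} gives $J\cap D^s_B\subset J_{2B}$, and so $\nu(B,2B)=\dim_KN$. If $\dim_KN$ is infinite, (\ref{chain}) shows that the image of $D^s_B$ in $N$ has dimension greater than $B$. Then $\nu(B,2B)>B$.
\end{proof}

\medskip
{\bf Example 1} (sharpness). The operators $L_i=\partial_i^{l_i}\mathbf 1$, $i\le c$, attain the bound of Theorem \ref{bez}.

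For the consistency test we use a matrix version of the example in \cite{Ko}. Let $2\le k\le n$, and let $E$ be the nilpotent Jordan block of size $s$. Put
\begin{gather*}
L_1=\partial_1^{l_1}\mathbf 1+\partial_k^{l_1}E,\qquad
L_k=(\partial_{k-1}\partial_k^{l_k-1}-1)\mathbf 1,\\
L_i=(\partial_{i-1}\partial_k^{l_i-1}-\partial_i^{l_i})\mathbf 1\quad(1<i<k).
\end{gather*}
These operators commute. A common null vector of the matrices $L_i(\xi)$ would force $\xi_1=\dots=\xi_{k-1}=0$, and then $L_k(\xi)=-\mathbf 1$. So the system is inconsistent.

Suppose that $\mathbf 1=\sum A_iL_i$ with $A_i$ of order at most $d-l_i$. Write all coefficients on the left, so that this becomes an identity over $K[\xi]$, and homogenize it by $t$. Substitute $\xi_i=t^{l_{i+1}\cdots l_k}$ for $i<k$ and $\xi_i=1$ for $i\ge k$. The terms with $i>1$ vanish, leaving
\[
t^d\,\mathbf 1=A(t)\,(t^{l_1\cdots l_k}\mathbf 1+E)
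\]
with $A(t)$ polynomial. The inverse of the last factor has an entry $\pm t^{-B}$, so $d\ge B$.

Thus Corollary \ref{test}(a) is optimal for $2\le k\le n$, for every $s$ and all orders. For $k>n\ge2$, adding zero operators shows that at most the term $l-1$ can be saved.

\medskip
{\bf Example 2} (commutativity is needed). The operators $\partial_1$ and $\partial_2+x_1$ have commutator $1$. The system is inconsistent and $B=1$, but $1\notin J_1$. Janet's system $(\partial_3^2-x_2\partial_1^2)y=\partial_2^2y=0$ has a $12$-dimensional solution space \cite{Ja}. It violates both conclusions of Theorem \ref{bez}.

\medskip
{\bf Problem 1.} Given commuting $L_1,\dots,L_k$, find the number of independent solutions of (\ref{sys}).

\medskip
{\bf Algorithm 1.}
\begin{description}
\item[Input:] the coefficients of the $L_i$ and the numbers $l_i$.
\item[Output:] $\dim_KN$.
\item[N1:] Form $M_{2B}$, which has $s\binom{n+2B}{n}$ columns.
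\item[N2:] Compute $\nu=\nu(B,2B)$ from the ranks of $M_{2B}$ and $M_{2B}^{>B}$.
\item[N3:] If $\nu\le B$, return $\nu$. Otherwise return $\infty$.
\end{description}

\section{Differential resultant and spectral polynomial}

Now let $L_0,\dots,L_n$ be $n+1$ commuting $s\times s$ operators, with no ordering of the $l_i$. Let $\mu=(\mu_0,\dots,\mu_n)$ be indeterminates killed by the derivations. Write $M_d(\mu)$ for the resultant matrix of the spectral problem
\begin{equation}\label{eig}
L_iy=\mu_iy,\qquad i=0,\dots,n .
\end{equation}
Its entries lie in $K[\mu]$. Put
\[
B_i=s\prod_{j\ne i}l_j,\qquad B=\max_iB_i,\qquad K_i=K(\mu_j:j\ne i).
\]
For a matrix $X$ over $K[\mu]$, let $\Delta(X)$ be the greatest common divisor of its minors of size $\rank X$, with $\Delta(0)=1$. Polynomials defined up to a factor in $K^*$ are normalized to have leading coefficient $1$ in a fixed monomial order.

Make $V=D^s$ a $K[\mu]$-module, with $K$ acting on the left and $\mu_i$ acting as right multiplication by $L_i$. The substitution $v\mu^\alpha\mapsto vL^\alpha$ identifies $D[\mu]^s/\sum D[\mu]^s(L_i-\mu_i)$ with $V$. Let $V_i$ be obtained from $V$ by inverting all nonzero polynomials in the $\mu_j$ with $j\ne i$. It is the module, over $K_i$, of the $n$ equations (\ref{eig}) other than the $i$-th. The operator $L_i$ acts on it $K_i$-linearly.

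\begin{theorem}\label{spec}
\begin{itemize}
\item[(a)] We have $\dim_{K_i}V_i\le B_i$. There is a unique normalized polynomial $\chi\in K[\mu]$ which, for every $i$, is a $K_i^*$-multiple of $\det(\mu_i-L_i\,|\,V_i)$.
\item[(b)] This \emph{spectral polynomial} is given by
\begin{equation}\label{main}
\chi=\frac{\Delta\big(M_{2B}(\mu)\big)}{\Delta\big(M_{2B}^{>B}(\mu)\big)} .
\end{equation}
\item[(c)] The coefficients of $\chi$ lie in $C$. More generally, let $\theta$ be a derivation of $K$ commuting with the $\delta_j$. Suppose that Lax equations $\theta(L_i)=[A,L_i]$, $0\le i\le n$, hold for some matrix $A$ over $D$. Then $\theta$ kills the coefficients of $\chi$.
\item[(d)] Let $s=1$ and $\chi\neq1$. Then $\chi=f^r$, where $f$ is irreducible and generates the ideal of relations among the $L_i$ over $C$. The exponent $r$ is the number of independent solutions of (\ref{eig}) at the generic point of $f=0$. The condition $\chi\ne1$ holds whenever the principal symbols of $n$ of the operators are algebraically independent over $K$.
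\end{itemize}
\end{theorem}

\begin{proof}
(a) We use a dimension count of Burchnall--Chaundy type (compare \cite{BEG}). Take $i=0$, and let $v_1,\dots,v_r\in V$ be independent over $K[\mu_1,\dots,\mu_n]$. The rows $v_jL_1^{\alpha_1}\cdots L_n^{\alpha_n}$ with $\sum\alpha_il_i\le d$ are independent over $K$ and have order at most $d+O(1)$. Comparing the coefficients of $d^n$ in the two dimensions gives $r\le B_0$.

An irreducible $p\in K[\mu]$ involves some $\mu_i$, and $K[\mu]_{(p)}$ is then a localization of $K_i[\mu_i]$. So $V_{(p)}$ has finite length $r_p$, equal to the exponent of $p$ in $\det(\mu_i-L_i\,|\,V_i)$. Only finitely many $r_p$ are nonzero, and
\[
\chi=\prod_pp^{r_p}
\]
is the unique normalized polynomial with the stated property.

(b) Let $Q$ be the quotient of $D^s_{2B}[\mu]$ by the row module of $M_{2B}(\mu)$. Let $I\subset Q$ be the image of $D^s_B[\mu]$. Then $Q/I$ is presented by $M^{>B}_{2B}(\mu)$. We claim that for every irreducible $p$ the natural map
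\begin{equation}\label{iso}
I_{(p)}\longrightarrow V_{(p)}
\end{equation}
is an isomorphism.

We may assume that $p$ involves $\mu_0$. It suffices to prove the claim after inverting the nonzero polynomials in $\mu_1,\dots,\mu_n$. Put $D'=K_0[\partial_1,\dots,\partial_n]$ and $\rho=\dim V_0\le B_0$. Let $J'$ and $J'_d$ refer to the $n$ commuting operators $L_i-\mu_i$, $i\ge1$, over $K_0$. By (\ref{chain}), $(D'_{\rho-1})^s$ spans $V_0$, which gives surjectivity.

Suppose that $P\in(D'_B)^s[\mu_0]$ maps to zero in $V_0$. Its coefficientwise image in $V_0[\mu_0]$ vanishes at $\mu_0=L_0$, so it is divisible by $L_0-\mu_0$. Lift the quotient to $P_1\in(D'_{\rho-1})^s[\mu_0]$. The coefficients of $P-P_1(L_0-\mu_0)$, as a polynomial in $\mu_0$, lie in $J'$. Their order is at most $e=\max(B,\rho-1+l_0)$. By (\ref{fine}), applied over $K_0$, they lie in $J'_{e+B_0-\rho}$. Since $l_0\le B$, we have
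\[
e+B_0-\rho\le2B,\qquad\rho-1+l_0\le2B .
\]
So $P$ is a combination of the rows of $M_{2B}(\mu)$ over $K_0[\mu_0]$. This proves the claim.

By the Smith normal form over the discrete valuation ring $K[\mu]_{(p)}$, the exponent of $p$ in $\Delta(X)$ is the length of the torsion of the localized module presented by $X$. By (\ref{iso}), $I_{(p)}$ is a torsion module of length $r_p$. Hence the torsion of $(Q/I)_{(p)}$ is the torsion of $Q_{(p)}$ modulo $I_{(p)}$. The two lengths differ by $r_p$, which is (\ref{main}).

(c) Let $\theta$ act on the coefficients of operators and polynomials, and put $\nabla v=\theta(v)+vA$ for $v\in V$. The Lax equations give $\nabla(vL_i)=(\nabla v)L_i$. Hence $\nabla(uv)=\theta(u)v+u\nabla v$ for $u\in K[\mu]$, and $\nabla$ extends to $V_{(p)}$.

Let $r_p>0$, and let $p^q$ generate the annihilator of $V_{(p)}$. For all $v\in V_{(p)}$,
\[
0=\nabla(p^qv)=q\,p^{q-1}\theta(p)\,v .
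\]
So $p$ divides $\theta(p)$. As $p$ has leading coefficient $1$, this forces $\theta(p)=0$. Therefore $\theta(\chi)=0$. The choice $\theta=\delta_j$, $A=\partial_j\mathbf 1$ shows that all factors $p$ of $\chi$ lie in $C[\mu]$.

(d) Let $f$ be an irreducible factor of $\chi$. Since $V_{(f)}$ is nonzero of finite length, some nonzero $v\in D$ is killed by a power of $f$. As $f\in C[\mu]$, this says that $v\,f(L)^q=0$. But $D$ is a domain, so $f(L)=0$. Thus $fV=0$, and $V_{(p)}=0$ for all $p\ne f$.

The module $V_{(f)}$ is a vector space of dimension $r_f$ over the fraction field of $K[\mu]/(f)$. It is the module of (\ref{eig}) over this differential field. Any relation $u\in C[\mu]$ kills $V_{(f)}\neq0$, so $f$ divides $u$.

Finally, suppose that the principal symbols of the $L_j$, $j\ne i$, are algebraically independent. Then the monomials in these operators are independent over $K$. So $V_i\ne0$ and $\chi\ne1$.
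\end{proof}

By (a), $\chi=1$ exactly when no $n$ of the operators have a common eigenvector for generic eigenvalues. This happens, for instance, for $\partial_1^2$, $\partial_1$, $x_2\partial_1$ with $n=2$. The order $2B$ in (\ref{main}) is not claimed to be minimal.

\medskip
{\bf Problem 2.} Given commuting $L_0,\dots,L_n$, find the spectral polynomial and the first integrals that it provides.

\medskip
{\bf Algorithm 2.}
\begin{description}
\item[Input:] the coefficients of the $L_i$ and the numbers $l_i$.
\item[Output:] $\chi$ and its coefficients.
\item[S1:] Form $M_{2B}(\mu)$ and $M_{2B}^{>B}(\mu)$.
\item[S2:] For each matrix, find the rank and the greatest common divisor of the minors of that size.
\item[S3:] Divide as in (\ref{main}), normalize, and return the coefficients.
\end{description}

\section{Zeros at infinity}

Let $\sigma_i(\xi)$ be the part of degree $l_i$ of the symbol of $L_i$. The matrices $\sigma_i$ commute. We say that the operators have a \emph{zero at infinity} if the $\sigma_i(\xi)$ have a common nonzero null vector for some $\xi\ne0$ over the algebraic closure of $K$. Equivalently, the graded module $H=K[\xi]^s/\sum K[\xi]^s\sigma_i$ is infinite-dimensional.

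Let $d_0=l_0+\dots+l_n-n$ be Macaulay's degree. For $s=1$, the $\mu$-shifted resultant of \cite{KP} is the greatest common divisor of the maximal minors of $M_{d_0}(\mu)$.

\begin{theorem}\label{ell}
Let $d\ge d_0$. If there is a zero at infinity, all maximal minors of $M_d(\mu)$ vanish. If there is none, their greatest common divisor is $\chi$. In the second case
\[
\chi(L_0,\dots,L_n)=0,
\]
and for $\mu\in C^{n+1}$ the system (\ref{eig}) is consistent if and only if $\chi(\mu)=0$.
\end{theorem}

\begin{proof}
Suppose that there is no zero at infinity. Let $\bar\Kos$ be the Koszul complex of $\sigma_0,\dots,\sigma_n$ on $K[\xi]^s$. Its cohomology is supported within the support of $H$, so it has finite length.

Hence $\bar\Kos$ is quasi-isomorphic to its local cohomology at $\xi=0$. Up to a cohomological shift, this is the complex obtained by applying $H^n_{(\xi)}$ term by term. The terms of $\bar\Kos$ are sums of modules $K[\xi](-a)$ with $a\le\sum l_i$, and $H^n_{(\xi)}(K[\xi](-a))$ vanishes in degrees above $a-n$. So $\bar\Kos$ is exact in degrees above $d_0$.

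Let $\Kos$ be the Koszul complex of the $(L_i-\mu_i)t^{l_i}$ on $R[\mu]^s$, graded with $\deg\mu_i=0$. Then $\Kos/t\Kos=\bar\Kos[\mu]$. The component $Q_d$ of degree $d$ in $H^0(\Kos)$ is presented by $M_d(\mu)$. The long exact sequence for multiplication by $t$ shows that $Q_d\to Q_{d+1}$ is bijective for $d\ge d_0$. The direct limit of the $Q_d$ is $V$.

Thus $M_d(\mu)$ presents the torsion module $V$. It has full column rank, and $\Delta(M_d(\mu))=\prod p^{r_p}=\chi$. In particular $V$ is finitely generated over $K[\mu]$.

Put $Y=\chi V=D^s\chi(L)$. This is a $D$-submodule of $D^s$, and $Y_{(p)}=0$ for all irreducible $p$. So $Y$ has Krull dimension at most $n-1$ over $K[\mu]$. Let $Y_0$ be a finite-dimensional $K$-subspace generating $Y$ over $K[\mu]$. Choose $q$ with $\partial_jY_0\subset K[\mu]_{\le q}Y_0$ for all $j$. Then
\[
D_eY_0\subset K[\mu]_{\le qe}Y_0,
\]
and the right side has dimension $O(e^{n-1})$. But $\dim_KD_ev=\binom{n+e}{n}$ for every nonzero $v\in D^s$. Hence $Y=0$, that is, $\chi(L)=0$.

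It follows that the support of $V$ is exactly the hypersurface $\chi=0$. The consistency statement now follows from Nakayama's lemma.

Finally, suppose that there is a zero at infinity. Then $H_d\ne0$ for all $d\geq0$, since $H$ is infinite-dimensional and generated in degree zero. The columns of $M_d(\mu)$ with $|\beta|=d$ present $H_d$, so they are linearly dependent. The matrix has at least as many rows as columns, because its size depends only on $n,s,d$ and the $l_i$, and the first case occurs for these values. So all maximal minors vanish.
\end{proof}

\begin{corollary}
For commuting scalar operators of positive orders, the resultant of Kasman and Previato is, up to a factor in $K^*$, independent of the variables $x_j$. It is zero exactly when the principal symbols have a common projective zero. Otherwise it equals $f^r$, with $f$ and $r$ as in Theorem \ref{spec}(d).
\end{corollary}

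\begin{proof}
Combine Theorem \ref{ell} with Theorem \ref{spec}(c),(d). The relation $\chi(L)=0$ excludes $\chi=1$.
\end{proof}

For $n=1$, an operator with an invertible leading coefficient excludes zeros at infinity. So the square matrix $M_{l_0+l_1-1}(\mu)$ gives a resultant for matrix operators of arbitrary orders, and the commuting pair satisfies it.

If that operator is $L_1$ and has order one, $V$ is free over $K[\mu_1]$ on the $s$ unit rows. Then $\chi$ is, up to a constant factor, the characteristic polynomial of $L_0$ in this basis, which is the resultant of \cite{PRZ2}. This proves the conjecture stated there. In that special case the Cayley--Hamilton theorem also suffices.

\section{Examples with vanishing resultant}

{\bf Example 3.} The following triple is of the type considered in \cite{KP}:
\[
L_0=\partial_1^2-\partial_2^2-1,\qquad L_1=\partial_1L_0,\qquad L_2=\partial_2L_0 .
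\]
All three principal symbols vanish at $\xi=(1,1)$, so the $\mu$-shifted resultant is zero. The first two symbols are algebraically independent, so Theorem \ref{spec}(d) applies. The operators satisfy the irreducible polynomial
\[
f=\mu_0^3+\mu_0^2-\mu_1^2+\mu_2^2 .
\]
At its generic point, (\ref{eig}) gives $\partial_jy=(\mu_j/\mu_0)y$, so $r=1$. Hence the quotient (\ref{main}) equals $f$.

\medskip
{\bf Example 4} (stationary Ito system \cite{Ito}). Let $n=1$ and $s=2$. Let $w,q$ be nonzero meromorphic functions of $x$, and put
\[
L_0=\begin{pmatrix}\partial^2+2w&q\\ q&0\end{pmatrix},\qquad
L_1=\begin{pmatrix}\partial^3+3w\partial+\frac32w'&\partial\circ q\\ q\partial&w\partial+\frac12w'\end{pmatrix}.
\]
Multiplication gives
\[
[L_1,L_0]=\begin{pmatrix}\frac12w'''+6ww'+(q^2)'&(wq)'\\ (wq)'&0\end{pmatrix}.
\]
Assume that this commutator vanishes. Both leading coefficients annihilate $(0,1)^T$. So the $10\times10$ Sylvester determinant $\det M_4(\mu)$ is identically zero, and the resultant of \cite{PRZ2} is not defined.

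We evaluate (\ref{main}) by means of Theorem \ref{spec}(a). Write $\lambda,\mu$ for $\mu_0,\mu_1$. Over $K(\lambda)$, the equation $L_0y=\lambda y$ becomes
\[
y_2=qy_1/\lambda,\qquad y_1''=uy_1,\qquad u=\lambda-2w-q^2/\lambda .
\]
The first component of $L_1y$ is then $(\lambda+w)y_1'-\frac12w'y_1$. So $L_1$ acts on $(y_1,y_1')^T$ by the matrix
\[
\begin{pmatrix}-\frac12w'&\lambda+w\\ (\lambda+w)u-\frac12w''&\frac12w'\end{pmatrix}.
\]
The polynomial $\chi$ has no factor $\lambda-c$ with $c\in\mathbb C$. Such a factor would make $V/(\lambda-c)V$ infinite-dimensional, whereas $L_0y=cy$ has at most two independent solutions. Clearing the denominator in the characteristic polynomial, we find, up to normalization,
\[
\chi=\lambda\mu^2-\lambda^4+H_1\lambda^2+H_2\lambda+H_3,
\]
where
\begin{align*}
H_1&=\tfrac12w''+3w^2+q^2,\\
H_2&=\tfrac12ww''-\tfrac14(w')^2+2w^3+2wq^2,\\
H_3&=w^2q^2 .
\end{align*}
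These are first integrals by Theorem \ref{spec}(c). As a direct check, $H_1'$ and $(wq)'$ are the entries of the commutator, and $H_2'=wH_1'+2q(wq)'$.

\end{document}
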